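\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{The total spaces of universal Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $4$-manifolds that carry a universal Lefschetz fibration over the disk whose fiber has connected boundary and genus at least two: they are the simply connected non-spin $2$-handlebodies. If such a manifold carries any Lefschetz fibration over the disk whose fiber has connected boundary and genus $h$, then it carries a strongly universal one of every genus $g\geq h+8$. We also decide which Lefschetz fibrations become universal after stabilizations, and which Stein domains carry a positive universal one.
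\end{abstract}

\maketitle

\section*{Introduction}

Let $F_{g,b}$ be the compact oriented surface of genus $g$ with $b$ boundary components. We write $\M(F)$ for the mapping class group of a surface $F$ relative to its boundary, and $\M_{g,b}=\M(F_{g,b})$. Our Lefschetz fibrations may have singular points of both signs, and are always allowable, meaning that the vanishing cycles are homologically essential in the fiber. A Lefschetz fibration can be pulled back by any map from a surface to its base which, together with its restriction to the boundary, is transverse to the fibration. The following notions are due to Zuddas \cite{Z12}.

\begin{definition}
A Lefschetz fibration $u$ is \emph{universal} if every Lefschetz fibration with the same fiber over a surface with non-empty boundary is equivalent to a pullback of $u$. It is \emph{strongly universal} if the pullback can always be taken by an orientation-preserving immersion.
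\end{definition}

For a Lefschetz fibration $f:V\to B^2$ with fiber $F$, let $\Gamma_f\subset\M(F)$ be the monodromy group. By \cite[Proposition 3]{Z12}, the fiber of a universal fibration over $B^2$ has at most one boundary component. By the same proposition, if $F=F_{g,1}$ with $g\geq1$, then $f$ is universal if and only if $\Gamma_f=\M_{g,1}$, and it is strongly universal if and only if in addition both signs occur among its singular points.

Let $M(K,n)$ be the $4$-ball with a $2$-handle attached along the knot $K$ with framing $n$. The main theorem of \cite{Z12} provides strongly universal fibrations over $B^2$ on three manifolds: on $B^4$ with fiber $F_{1,1}$, on $M(E,0)$ with fiber the torus, and on $M(O,1)$ with fiber $F_{g,1}$ for every $g\geq2$. Here $E$ is the figure eight knot and $O$ is the unknot. That paper also contains positive universal fibrations on $M(O,-3)$. The sequel \cite{Z15} extends the theory to other bases, but as far as we know the question of which $4$-manifolds occur as total spaces has been left open. Our main result answers it for the fibers $F_{g,1}$ with $g\geq 2$. By a $2$-handlebody we mean a manifold that can be built with handles of index at most two.

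\begin{theorem}\label{main}
For a $4$-manifold $U$ the following are equivalent:
\begin{itemize}
\item[(a)] there is a universal Lefschetz fibration $U\to B^2$ with fiber $F_{g,1}$ for some $g\geq2$;
\item[(b)] there is a strongly universal Lefschetz fibration $U\to B^2$ with fiber $F_{g,1}$ for every sufficiently large $g$;
\item[(c)] $U$ is a simply connected non-spin $2$-handlebody.
\end{itemize}
Moreover, if $U$ satisfies {\rm(c)} and admits any Lefschetz fibration over $B^2$ with fiber $F_{h,1}$, then {\rm(b)} holds for every $g\geq h+8$.
\end{theorem}

The bound is optimal up to the additive constant, since $h$ may be taken to be the least genus for which a fibration with fiber $F_{h,1}$ exists at all. We do not know the best constant.

One can also ask whether a given fibration can be made universal by stabilizations alone. The answer involves the Euler class $e(f)\in H^2(V;\Z)$ of the plane bundle tangent to the fibers. This bundle is defined away from the singular points, whose removal does not affect $H^2$. For simply connected $V$, a class in $H^2(V;\Z)$ is \emph{primitive} if it takes the value $1$ on some element of $H_2(V;\Z)$.

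\begin{theorem}\label{stab}
Let $f:V\to B^2$ be a Lefschetz fibration with fiber $F_{h,1}$, $h\geq1$. Some iterated stabilization of $f$ is a universal fibration of genus at least two if and only if $V$ is simply connected and $e(f)$ is primitive. In this case every fiber $F_{g,1}$ with $g\geq2h+2$ can be obtained, by stabilizations of arbitrarily prescribed signs along arcs that depend only on $h$ and $g$.
\end{theorem}

\begin{corollary}\label{traces}
For any knot $K$, the manifold $M(K,n)$ satisfies {\rm(a)} and {\rm(b)} if and only if $n$ is odd. The resulting fibrations have $2g+1$ singular points, which is the least possible number.
\end{corollary}

\begin{corollary}\label{stein}
A Stein domain $W$ of real dimension four is deformation equivalent to the total space of a positive universal Lefschetz fibration over $B^2$ with fiber $F_{g,1}$, for some (equivalently, for all large) $g\geq2$, if and only if $W$ is simply connected and $c_1(W)$ is primitive.
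\end{corollary}

The obstruction in these statements is the familiar one given by winding numbers, which goes back to Humphries \cite{Hu79}. In the opposite direction, Calderon and Salter \cite{CS23} showed that suitable families of curves which build up a surface one handle at a time give generators for the stabilizer of a framing. Banerjee and Salter \cite{BS25} computed the monodromy of sufficiently ample linear systems on simply connected algebraic surfaces. We do not use these results, as the vanishing cycles we start from may intersect in an arbitrary way. However, we borrow from Salter \cite{Sa19} the idea of looking first for a disk-pushing subgroup inside the monodromy group. The method of changing rotation numbers by means of two vanishing cycles of opposite signs is taken from Etnyre and Fuller \cite{EF06}. We use a version of it in which one pair serves for all the curves at once.

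In Section~\ref{prel} we fix notation and encode the obstruction in a group $G(f)$. Section~\ref{proofs} contains the proofs. In Section~\ref{final} we discuss other bases and fibers, and the sharpness of the bounds. Manifolds are smooth, compact, connected and oriented unless otherwise stated, and diffeomorphisms preserve orientations.

\section{Preliminaries}\label{prel}

Until Section~\ref{final}, all fibrations have base $B^2$ and a fiber $F$ with non-empty boundary. A \emph{curve} is a simple closed curve in $\Int F$, and $t_c$ is the right-handed Dehn twist about $c$. Two curves $a,b$ \emph{meet once} if they intersect transversally in a single point; then $t_at_b(a)=b$. A \emph{chain} is a sequence of curves in which consecutive ones meet once and the others are disjoint.

A fibration $f:V\to B^2$ is determined by its monodromy sequence of signed vanishing cycles $(c_1^\pm,\dots,c_n^\pm)$, each of which matters only up to isotopy, and $\Gamma_f$ is generated by the twists $t_{c_j}$. The total space is obtained from $B^2\times F$ by attaching a $2$-handle along a copy of each $c_j$, with framing $\mp1$ relative to the fiber \cite[Section 8.2]{GS99}. So $V$ is a $2$-handlebody and
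\[
H_2(V)=\Big\{(k_1,\dots,k_n)\in\Z^n \;\Big|\; \sum k_j[c_j]=0\text{ in }H_1(F)\Big\}.
\]
To \emph{stabilize} $f$ along a proper arc $\lambda\subset F$, one attaches an orientable $1$-handle to $F$ at the ends of $\lambda$, and appends to the sequence, with either sign, the curve formed by $\lambda$ and the core of the handle. This does not change $V$.

Away from the singular points, $TV$ is the sum of $\ker df$ and a trivial bundle. Hence $e(f)$ reduces to $w_2(V)$ modulo $2$. Let $\varphi$ be a framing of $F$, and let $\varphi(c)$ denote the winding number of an oriented curve $c$. Up to an overall sign,
\begin{equation}\label{euler}
\langle e(f),(k_1,\dots,k_n)\rangle=\sum k_j\,\varphi(c_j).
\end{equation}
Indeed, $\varphi$ trivializes $\ker df$ over $B^2\times F$. In the local model $z_1^2+z_2^2$ of a singular point of either sign, $\ker df$ is trivialized by the field $(-z_2,z_1)$, which is tangent to the vanishing cycle.

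Let $T^1F$ be the circle bundle of tangent directions of $F$. For $q\in\partial F$ we denote by $\pi(F,q)$ its fundamental group, based at a direction over $q$. The group $\M(F)$ acts on it. The class $z$ of the circle fiber is central. Therefore the base direction is immaterial, and conjugation by a path of $F$ makes sense, using any lift of the path to $T^1F$.

\begin{definition}
Let $c$ be a curve, $\vec c$ its tangent lift to $T^1F$, and $u$ a path in $F$ from $q$ to a point of $c$. The element $c^u=u\,\vec c\,u^{-1}\in\pi(F,q)$, defined up to inversion, is the \emph{lasso} on $c$ with \emph{tether} $u$.
\end{definition}

The lassos on $c$ are, up to inversion, the conjugates of any one of them. Let $y$ be a path from $q$ to a point of $\partial F$, transverse to $c$, and let $u_1,\dots,u_k$ be its initial segments that end on $c$. For any lift $\tilde y$ of $y$ we have, up to homotopy,
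\begin{equation}\label{PL}
t_c(\tilde y)=(c^{u_1})^{\pm1}\cdots(c^{u_k})^{\pm1}\,\tilde y .
\end{equation}
This is because, in the annulus where it is supported, $t_c$ preserves the direction field parallel to $c$.

\begin{lemma}\label{rules}
Let $Q\subset\pi(F,q)$ be a subgroup invariant under $t_c$.
\begin{itemize}
\item[(i)] Suppose that $a^u\in Q$, where $a$ meets $c$ once and $u$ is disjoint from $c$. Then $c^{uv}\in Q$, where $v$ is either arc of $a$ going from the end of $u$ to $c$.
\item[(ii)] If $Q$ contains the lassos $c^{u_i}$ in \eqref{PL}, then $y^{-1}Qy$ is invariant under $t_c$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{PL} to the loop $a^u$ or to its inverse. In (ii) we have $t_c(\tilde y)\in Q\tilde y$.
\end{proof}

\begin{lemma}\label{chain}
Let $K$ be the union of a chain, and let $Q\subset\pi(F,q)$ be a subgroup invariant under the twists about its curves. Suppose that $Q$ contains a lasso $b^u$ on one of these curves, where $u$ meets $K$ only at its endpoint. Then $Q$ contains a lasso $c^{uv}$ with $v\subset K$ on each curve $c$ of the chain, and these lassos project to generators of $u\,\pi_1(K)\,u^{-1}$.
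\end{lemma}

\begin{proof}
Apply Lemma~\ref{rules}(i) repeatedly, moving away from $b$ in both directions. The tether of the lasso obtained on a curve runs only along $u$ and the previous curves, so it misses the next one. The last assertion follows from van Kampen's theorem.
\end{proof}

Let $G(f)$ be the quotient of $\pi(F,q)$ by the normal subgroup generated by the lassos on $c_1,\dots,c_n$.

\begin{lemma}\label{G}
The group $G(f)$ has the following properties.
\begin{itemize}
\item[(i)] It is trivial if and only if $V$ is simply connected and $e(f)$ is primitive.
\item[(ii)] It is unchanged by stabilizations.
\item[(iii)] It is trivial if $F=F_{g,1}$ with $g\geq2$ and $\Gamma_f=\M_{g,1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $G(f)/\langle z\rangle=\pi_1(V)$. If this is trivial, then $G(f)$ is cyclic. So it is the quotient of $H_1(T^1F)=H_1(F)\oplus\Z$ by the classes $([c_j],\varphi(c_j))$. Since the $[c_j]$ generate $H_1(F)$, this is the quotient of $\Z$ by the image of \eqref{euler}.

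(ii) A stabilization adds one generator, and the new relation expresses it in terms of the old ones.

(iii) By \eqref{PL}, the kernel of $\pi(F,q)\to G(f)$ is $\Gamma_f$-invariant. Hence it contains the lassos on all non-separating curves, and $G(f)$ is generated by $z$. As $g\geq2$, some pair of pants is bounded by three non-separating curves. Their tangent lifts add up to $\pm z$ in $H_1(T^1F)$, so $z$ is trivial in $G(f)$.
\end{proof}

Finally we recall disk pushing \cite[Section 4.2.5]{FM12}. Let $m$ be a component of $\partial F$, and let $\widehat F$ be $F$ with $m$ capped by a disk. If $\chi(\widehat F)<0$, the kernel $\Pi_m$ of $\M(F)\to\M(\widehat F)$ is isomorphic to $\pi_1(T^1\widehat F)$. For $q\in m$ we obtain a surjection $\pi(F,q)\to\Pi_m$, which turns the action of $\M(F)$ into conjugation and sends $z$ to $t_m^{\pm1}$. If two curves $b,b'$ bound a pair of pants together with $m$, and $u$ lies in this pair of pants, then $b^u$ is sent to $(t_bt_{b'}^{-1})^{\pm1}$.

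For a subgroup $\Gamma\subset\M(F)$, we denote by $Q(\Gamma)\subset\pi(F,q)$ the preimage of $\Gamma\cap\Pi_m$. It is a $\Gamma$-invariant subgroup, and it contains the lasso $b^u$ above whenever $t_b,t_{b'}\in\Gamma$.

\section{Proofs of main results}\label{proofs}

Both theorems are proved by arranging that $Q(\Gamma_f)$ is the whole of $\pi(F,q)$. The first lemma shows that this is enough.

\begin{lemma}\label{push}
Let $f$ have fiber $F=F_{k,b}$ with $k,b\geq2$, and suppose that $\Pi_m\subset\Gamma_f$ for some component $m$ of $\partial F$. Then for every $g\geq k+b-1$ some iterated stabilization of $f$ is universal with fiber $F_{g,1}$. The signs of the stabilizations are arbitrary, and the arcs depend only on $F$, $m$ and $g$.
\end{lemma}

\begin{proof}
Stabilize along an arc joining $m$ to another boundary component. Let $F'$, $\Gamma'$ and $\ell$ be the new fiber, monodromy group and vanishing cycle. We claim that $\Gamma'=\M(F')$.

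Push $m$ slightly into $F$, so that it becomes a curve of $F'$ meeting $\ell$ once. Note that $t_m\in\Pi_m\subset\Gamma'$. Cut $F'$ along $m$ to get a surface $F''$ with two new boundary components $m_\pm$. It is the boundary connected sum of a copy of $F$, which contains $m_+$, and an annulus, which contains $m_-$. Hence $\Pi_{m_+}\subset\M(F'')$ is generated by $\Pi_m$ and the push along the lasso on $m_-$ tethered by $\ell$. This push is $(t_st_{m_-}^{-1})^{\pm1}$, where $s$ bounds a regular neighborhood of $m\cup\ell$ in $F'$. Since $t_s=(t_mt_\ell)^6$, the image of $\Pi_{m_+}$ in $\M(F')$ lies in $\Gamma'$.

The group $\M(F'')$ is transitive on the isotopy classes of arcs from $m_+$ to $m_-$ with given endpoints. The stabilizer of such an arc surjects onto the mapping class group of $F''$ with $m_+$ capped, because in the capped surface a neighborhood of the cap, the arc and $m_-$ is a collar of $m_-$. So $\Pi_{m_+}$ is already transitive on these arcs. It follows that every curve meeting $m$ once lies in the $\Gamma'$-orbit of $\ell$.

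Call a non-separating curve $x$ good if $\Gamma'$ contains $t_x$ and the twists about all the curves meeting $x$ once. We have shown that $m$ is good. The set of good curves is $\Gamma'$-invariant. So, if $x$ is good and $y$ meets it once, then $y=t_xt_y(x)$ is good. Any two non-separating curves are joined by a sequence in which consecutive curves meet once, and the twists about non-separating curves generate $\M(F')$ \cite[Lemma 4.5 and Corollary 4.16]{FM12}. This proves the claim.

Repeating the argument, after $b-1$ stabilizations we have fiber $F_{k+b-1,1}$ and full monodromy group. To go further, recall that for $g\geq2$ the group $\M_{g,1}$ is generated by the twists about a chain $x_1,\dots,x_{2g}$ and about a boundary curve of a neighborhood of $x_1\cup x_2\cup x_3$ \cite{Hu79,W99}. Two stabilizations that prolong the chain therefore lead from $\M_{g,1}$ to $\M_{g+1,1}$.
\end{proof}

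The next lemma is the main tool. It shows that certain invariant subgroups contain a normal subgroup.

Let $\Sigma$ be a connected surface obtained by attaching bands ($1$-handles) to a possibly disconnected surface $\Sigma_0$. The two attaching arcs of a band are its \emph{feet}. Let $\B$ be a finite family of curves in $\Sigma_0$. Let $\A$ be a finite family of curves in $\Sigma$, none contained in $\Sigma_0$, which meet the bands in arcs parallel to the cores. Let $H$ be the group generated by the twists about the curves of $\A\cup\B$.

For $q\in\Sigma_0\cap\partial\Sigma$, let $C$ be the component of $\Sigma_0$ containing $q$. We call a subgroup $Q\subset\pi(\Sigma,q)$ \emph{saturated} if it is $H$-invariant, it contains a lift of every element of $\pi_1(C,q)$, and it contains a lasso with tether in $C$ on every curve of $\B$ that lies in $C$. By conjugation, it then contains all such lassos.

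\begin{lemma}\label{prop}
Assume the following.
\begin{itemize}
\item[(1)] For every $a\in\A$ and every arc of $a\cap\Sigma_0$, some curve of $\B$ meets $a$ once, at a point of this arc.
\item[(2)] If $q$ is an endpoint of a foot, then every $H$-invariant subgroup of $\pi(\Sigma,q)$ which contains all the lassos on curves of $\A$ with tether in this foot is saturated.
\end{itemize}
Then a saturated subgroup contains all the lassos on all the curves of $\A\cup\B$.
\end{lemma}

\begin{proof}
Let $Q\subset\pi(\Sigma,q)$ be saturated, and let $C$ be as above. We first show that $Q$ contains every lasso $a^u$ with $a\in\A$ and $u\subset C$. Let $\alpha$ be the arc of $a\cap C$ on which $u$ ends, and let $b$ be the curve given by (1). Condition (1) implies that the two sides of each arc of $a\cap C$ can be joined in $C-a$, so $C-a$ is connected. Choose a path $w\subset C-a$ from $q$ to $b$. Since $b^w\in Q$, Lemma~\ref{rules}(i) gives a lasso on $a$ in $Q$ whose tether lies in $C$ and ends on $\alpha$. It differs from $a^u$ by conjugation by a loop of $C$, and $Q$ contains a lift of this loop. Hence $a^u\in Q$.

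Next we show that $y^{-1}Qy$ is saturated for two kinds of paths $y$ starting at $q$.

Suppose that $y$ lies in $C$ and ends on $\partial\Sigma$. Then $y^{-1}Qy$ is $H$-invariant by Lemma~\ref{rules}(ii) and the previous paragraph. The other two requirements are clear.

Suppose that $y$ is a side of a band. Then $y\subset\partial\Sigma$, so $y^{-1}Qy$ is $H$-invariant. A lasso on a curve of $\A$ tethered in the final foot can be slid along the band to a lasso tethered in the initial foot, and the latter lies in $Q$ by the first paragraph. So $y^{-1}Qy$ is saturated by (2).

Now take any lasso on a curve of $\A\cup\B$, and slide the end of its tether along the curve into $\Sigma_0$. The tether is then homotopic to a product of paths of these two kinds, followed by a path in $\Sigma_0$. Hence the lasso belongs to $Q$.
\end{proof}

Two more lemmas are needed for Theorem~\ref{main}. The first one gives a way of changing a fibration without changing its total space.

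\begin{lemma}\label{holes}
Let $f:V\to B^2$ have vanishing cycles $c_1,\dots,c_n\subset F$, and let $D\subset\Int F$ be a disk disjoint from them. Make two holes in $D$, and append to the monodromy sequence the two curves parallel to the new boundary components, with opposite signs. The total space of the resulting fibration is diffeomorphic to $V$.
\end{lemma}

\begin{proof}
Let $V_0$ be the total space of the fibration with fiber $F-\Int D$ and the same monodromy sequence as $f$. Then $V=V_0\cup(B^2\times D)$ is $V_0$ with a $2$-handle attached. The new total space is $V_0\cup W$, glued along the same solid torus $B^2\times\partial D$. Here $W$ is the total space of the fibration whose fiber is $D$ with two holes and whose vanishing cycles are the two new curves.

A Kirby diagram of $W$ consists of two dotted circles with meridians framed $-1$ and $+1$. In this diagram $\partial D$ is the trivial band sum of two further meridians, with framing $0$. Slide it over the two $2$-handles and cancel both pairs. We find that $W\cong B^4$, and that $\partial D$ becomes an unknot with framing $-1+1=0$. Thus gluing $W$ to $V_0$ amounts to attaching the same $2$-handle as before.
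\end{proof}

The second one produces a new twist in the monodromy group which depends only on a short piece of a given vanishing cycle.

\begin{lemma}\label{short}
Let $\ell,\ell',\ell''$ be disjoint curves, each meeting a curve $c$ once, and let $\delta\subset c$ be an arc that crosses them in this order. Let $\mu$ be the band sum of $\ell'$ and $\ell''$ along $\delta$. Then the group generated by the twists about $c,\ell,\ell',\ell''$ contains the twist about a band sum of $\ell$ and $\mu$, taken along an arc that runs parallel to $\delta$ from $\ell$, across $\ell'$, to $\mu$.
\end{lemma}

\begin{proof}
A regular neighborhood $R$ of the four curves is a torus with three holes. One of its boundary components is $\mu$, and it bounds a pair of pants with $\ell'$ and $\ell''$. Let $\Lambda\subset\M(R)$ be generated by the four twists, and take the base point on $\mu$. Then $Q(\Lambda)$ contains a lasso on $\ell'$ whose tether lies in the pair of pants and misses $c$. By Lemma~\ref{rules}(i) it contains a lasso on $c$. Once $\mu$ is capped, this lasso projects to a simple loop parallel to $c$ through the cap. So $\Lambda$ contains a push of $\mu$ along this loop, in the direction that crosses $\ell''$, $\ell$, $\ell'$ in this order. This push drags $\ell$ to the required band sum.
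\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (b) implies (a). If $f:U\to B^2$ is as in (a), then $U$ is a $2$-handlebody. By Lemma~\ref{G} it is simply connected and $e(f)$ is primitive, so $w_2(U)\neq0$. Hence (a) implies (c).

Assume (c). By Harer's theorem \cite{Ha79} (see also \cite{EF06,APZ13}), $U$ admits an allowable Lefschetz fibration over $B^2$ with bounded fiber, and after stabilizations the fiber has connected boundary. Let $f:U\to B^2$ be any fibration with fiber $F=F_{h,1}$, and let $c_1,\dots,c_n$ be its vanishing cycles. They are non-separating. Since $U$ is simply connected and not spin, $n=2h+b_2(U)\geq2h+1$. We construct a strongly universal fibration of each genus $g\geq h+8$.

\smallskip
\noindent\emph{Step I: positioning the vanishing cycles.}
The surface $F$ has a spine with two vertices and $2h+1$ edges joining them. So we can find two disjoint squares $X,X'\subset F$, and disjoint bands $B_1,\dots,B_{2h+1}\subset\Int F$ joining their top sides, such that $X\cup X'\cup\bigcup B_j$ is a deformation retract of $F$. We arrange that $X\cap\partial F$ is the left side of $X$ and that $X'\subset\Int F$. Identify each square with $[0,3]^2$, with coordinates $(x,y)$. For $j>2h+1$ put $B_j=B_1$.

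In the disk $\Delta_j=X\cup B_j\cup X'$ consider the following arc $\delta_j$. It starts on the bottom side of $X$ and goes up the line $x=1/2$ to height $5/2$. Then, staying above this height in both squares, it passes through $B_j$ into $X'$. Finally it goes down the line $x=3/2$ of $X'$, from height $5/2$ to the bottom side.

Since $\Delta_j$ meets $\partial F$ in a single arc, we can isotope $c_j$ off $\Delta_j$, and then by a finger move arrange that $c_j\cap\Delta_j=\delta_j$. We do this separately for each $j$.

\smallskip
\noindent\emph{Step II: making the Euler class primitive.}
In each square make four small holes, at the points with $x,y\in\{1,2\}$. Call the resulting surface $F_1$, and call the eight curves parallel to the new boundary components the \emph{$d$-curves}. Append them to the monodromy sequence, with positive sign in the lower rows and negative sign in the upper rows. The two holes of each column lie in a thin disk that misses all the $c_j$. By Lemma~\ref{holes} we get a fibration $f_1:U\to B^2$ with fiber $F_1$.

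The $d$-curves form a basis of the kernel of $H_1(F_1)\to H_1(F)$. So $F_1$ has a framing $\varphi$ for which they all have winding number zero. Moreover, forgetting their coefficients identifies the second homology of the total space with the kernel $L$ of the map $\Z^n\to H_1(F)$ given by the $c_j$. By \eqref{euler}, $e(f_1)$ is the functional $\sum k_j\varphi(c_j)$ on $L$.

Let $D$ be the thin disk around the right column of $X$, and fix $j$. Since $c_j$ is non-separating, there is a simple loop $\omega$ that goes from $D$ straight to the right side of $X$, travels outside $\Delta_j$ crossing $c_j$ once, and comes back to $D$ through the right side of $X$. Let $\omega',\omega''$ bound a thin annular neighborhood of $D\cup\omega$. These curves are isotopic in $F$. In $F_1$ they bound an annulus with two holes, so their winding numbers differ by $2$, by the Poincar\'e--Hopf theorem.

Replace $c_j$ by its image under $(t_{\omega'}t_{\omega''}^{-1})^r$, with $r\in\Z$. This changes $\varphi(c_j)$ by $\pm2r$. The new curve is isotopic to the old one in $F$ and still misses the four thin disks, so by Lemma~\ref{holes} the total space is still $U$. The new curve also satisfies:
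\begin{itemize}
\item[$(*)$] $c_j$ contains $\delta_j$, and has no other points in $X'$ or in the part $x\leq3/2$ of $X$.
\end{itemize}

In this way we can add twice any functional on $\Z^n$ to $e(f_1)$. Now $L$ is a direct summand of $\Z^n$, and $e(f_1)$ is non-zero modulo $2$ because $U$ is not spin. So we can make $e(f_1)$ primitive. Then $G(f_1)$ is trivial.

\smallskip
\noindent\emph{Step III: six stabilizations.}
Stabilize along the following horizontal segments: in each row of $X$, the one from the left side to the first hole and the one between the two holes; in each row of $X'$, the one between the two holes. We get a fibration $f_0$ with fiber $F_0\cong F_{h+6,3}$ and with $G(f_0)$ trivial. Put $\Gamma=\Gamma_{f_0}$.

Let $Y,Y'\subset F_0$ be the parts coming from $X$ and $X'$, including the new handles. Put $\Sigma_0=Y\sqcup Y'$ and $\Sigma=\Sigma_0\cup\bigcup B_j$. Then $\Sigma$ is a deformation retract of $F_0$. Let $\B$ consist of the eight $d$-curves and the six stabilizing curves. The line $y=3/2$ cuts each of $Y,Y'$ into two halves. The curves of $\B$ in each half form a chain, onto which that half deformation retracts. These chains have length four in $Y$ and three in $Y'$.

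Each arc $\delta_j$ crosses the same four stabilizing curves $\ell_1,\ell_2,\ell_3,\ell_4$, in this order, and no other curve of $\B$. They lie respectively in the lower and upper halves of $Y$, and in the upper and lower halves of $Y'$. Let $K_i$ be the chain containing $\ell_i$. By $(*)$, every $c_j$ meets every $\ell_i$ once.

\smallskip
\noindent\emph{Step IV: the family $\A$.}
For $1\leq j\leq2h+1$ and $1\leq i\leq4$, apply Lemma~\ref{short} with $c=c_j$, $\delta=\delta_j$ (suitably oriented) and $\ell=\ell_i$. Take $(\ell',\ell'')=(\ell_3,\ell_4)$ if $i\leq2$, and $(\ell',\ell'')=(\ell_2,\ell_1)$ if $i\geq3$. We obtain a curve $a_{ji}\subset\Sigma$ whose twist belongs to $\Gamma$. Let $\A$ be the family of these curves, so that $H\subset\Gamma$.

The curve $a_{ji}$ runs twice over $B_j$ and meets each of $Y,Y'$ in one arc. One of these arcs follows $\delta_j$ from the foot of $B_j$ until just before $\ell_i$, goes around parallel to $\ell_i$, and returns. The other one follows $\delta_j$, goes around $\mu$, and returns. A $d$-curve meeting $\ell_i$ meets $a_{ji}$ once, on the first arc. A $d$-curve meeting $\ell''$ meets $a_{ji}$ once, on the second arc. So condition (1) of Lemma~\ref{prop} holds.

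To check (2), let $q$ be an endpoint of the foot of $B_j$ on $Y'$. Let $Q\subset\pi(\Sigma,q)$ be $H$-invariant and contain the lassos on $a_{j3}$ and $a_{j4}$ tethered in this foot. For $i=3,4$, follow $a_{ji}$ from the foot. The first curve of $K_i$ that it hits is a $d$-curve which it meets once. By Lemma~\ref{rules}(i), $Q$ contains a lasso on this $d$-curve, whose tether $u_i\subset Y'$ meets $K_i$ only at its endpoint. The path $u_3$ stays in the upper half of $Y'$, and $u_4$ crosses the line $y=3/2$ once. Hence the two groups $u_i\,\pi_1(K_i)\,u_i^{-1}$ generate $\pi_1(Y',q)$, and $Q$ is saturated by Lemma~\ref{chain}. For the foot on $Y$, argue in the same way with $a_{j2}$ and $a_{j1}$.

\smallskip
\noindent\emph{Step V: conclusion.}
Let $m$ be the boundary component of $F_0$ that comes from the two upper holes of $X'$. Take $q\in m$, and consider $Q=Q(\Gamma)\subset\pi(F_0,q)=\pi(\Sigma,q)$. The two $d$-curves of $K_3$ bound a pair of pants with $m$. So $Q$ contains a lasso on one of them, with tether in this pair of pants and disjoint from $\ell_3$. Lemma~\ref{chain} applies to this lasso and the chain $K_3$.

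Starting from the same lasso, apply Lemma~\ref{rules}(i) three times. We get lassos in $Q$ on $\ell_3$, then on $c_1$, then on $\ell_4$. The tether of the last one stays in the upper half of $Y'$ until it goes down $\delta_1$ to $\ell_4$. So Lemma~\ref{chain} applies to $K_4$ as well, and as in Step IV we see that $Q$ is saturated.

By Lemma~\ref{prop}, $Q$ contains all the lassos on the curves of $\B$. It is $\Gamma$-invariant and $c_j=t_{\ell_1}t_{c_j}(\ell_1)$, so it also contains all the lassos on every $c_j$. Since $G(f_0)$ is trivial, $Q=\pi(F_0,q)$, that is, $\Pi_m\subset\Gamma$. Lemma~\ref{push} now gives a universal fibration $U\to B^2$ with fiber $F_{g,1}$ for every $g\geq(h+6)+3-1=h+8$. It is strongly universal because both signs occur among the $d$-curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
The condition is necessary by Lemma~\ref{G}. Conversely, assume that $G(f)$ is trivial, and put $k=2h$.

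In the rectangle $[0,2k+1]\times[-1,1]$ consider the segments $v_i=\{i\}\times[-1,1]$ for $i=1,\dots,2k$. For $j=1,\dots,k$, attach one orientable band joining the upper ends of $v_j$ and $v_{k+j}$, and another one joining their lower ends. The upper half of the rectangle, with the upper bands, is a copy of $F_{h,1}$. We identify it with the fiber $F$ of $f$. Let $a_j$ be the curve formed by $v_j$, $v_{k+j}$ and the cores of the two corresponding bands. Adding the lower half of the rectangle and the lower bands amounts to $k$ stabilizations, with vanishing cycles $a_1,\dots,a_k$. The fiber becomes $F_{2h,1}$.

Choose two arcs $\beta_1,\beta_2$ in the lower half of the rectangle, which start on the left and on the right side respectively, and end on the bottom side between $v_k$ and $v_{k+1}$. We require that $\beta_1$ cross each of $v_1,\dots,v_k$ once, that $\beta_2$ cross each of $v_{k+1},\dots,v_{2k}$ once, and that $\beta_1$ cross $\beta_2$ once. The boundary of the fiber passes in order through the start of $\beta_1$, the end of $\beta_2$, the end of $\beta_1$ and the start of $\beta_2$. So stabilizing along both arcs gives the fiber $F_{2h+1,1}$, with new vanishing cycles $b_1,b_2$.

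Stabilize once more, along a parallel copy of $\beta_1$, with vanishing cycle $b_1'$. This creates a boundary component $m$, which bounds a pair of pants with $b_1$ and $b_1'$. We have obtained a fibration $f_0$ with fiber $F_0\cong F_{2h+1,2}$. By Lemma~\ref{push}, it suffices to prove that $\Pi_m\subset\Gamma=\Gamma_{f_0}$.

Put $\Sigma=F_0$, and let $\Sigma_0$ be the rectangle together with the last three handles. It deformation retracts onto the chain $\B=\{b_1,b_2,b_1'\}$. Let $\A=\{a_1,\dots,a_k\}$. Every $a_j$ meets every curve of $\B$ once, and both arcs of $a_j\cap\Sigma_0$ meet the chain. So condition (1) of Lemma~\ref{prop} holds. Condition (2) follows from Lemmas~\ref{rules}(i) and~\ref{chain}, by following $a_j$ from a foot to its first intersection with the chain.

Take $q\in m$. The group $Q=Q(\Gamma)$ contains a lasso on $b_1$ whose tether lies in the pair of pants and misses $b_2$. Thus it is saturated by Lemma~\ref{chain}, and by Lemma~\ref{prop} it contains all the lassos on the curves of $\A\cup\B$. Let $N\subset Q$ be generated by these lassos and their images under $\Gamma$. Then $N$ is normal in $\pi(F_0,q)$ and $\Gamma$-invariant.

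Let $c\subset F$ be a vanishing cycle of $f$. Move the base point to $q'=(0,0)$ along a path that avoids $\Int F$, and hence is fixed by $t_c$. The lasso on $a_j$ tethered along the middle line of the rectangle is a product $x_jy_j$. Here $x_j$ lifts the loop of $F$ over the $j$-th upper band, and $y_j$ lifts a loop that avoids $\Int F$. Therefore
\[
t_c(x_j)\,x_j^{-1}=t_c(x_jy_j)\,(x_jy_j)^{-1}\in N .
\]
The $x_j$ and $z$ generate $\pi(F,q')$, and $t_c$ fixes $z$. Since $N$ is normal, $t_c(x)x^{-1}\in N$ for every $x\in\pi(F,q')$. As $c$ is non-separating, we can choose $x$ to cross $c$ once. Then \eqref{PL} shows that $N$ contains a lasso on $c$.

So $N$ contains the lassos on all the vanishing cycles of $f_0$. Since $G(f_0)\cong G(f)$ is trivial, $Q=\pi(F_0,q)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{traces}]
The manifold $M(K,n)$ is a simply connected $2$-handlebody with $b_2=1$, and it is spin exactly when $n$ is even. A fibration as in (a) has $2g+b_2(U)$ singular points, and (c) forces $b_2(U)\geq1$.
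\end{proof}

\begin{proof}[Proof of Corollary~\ref{stein}]
We use the following known facts \cite{LP01,AO01,Pl04,GP17}. The total space of a positive allowable fibration $f$ over $B^2$ with bounded fiber carries a Stein structure, whose deformation class is determined by $f$ and is unchanged by positive stabilizations. Every Stein domain of dimension four arises in this way, up to deformation. The first Chern class is given by the rotation numbers of the vanishing cycles \cite{Go98,EF06}, so it equals $\pm e(f)$ by \eqref{euler}.

Necessity now follows from Lemma~\ref{G}. For sufficiency, represent $W$ by a positive fibration, stabilize it positively until the fiber has connected boundary, and apply Theorem~\ref{stab} with all signs positive.
\end{proof}

\section{Final remarks}\label{final}

\begin{remark}
The hypothesis $g\geq2$ in Theorem~\ref{main}(a) is necessary, as the fibration on $B^4$ in \cite{Z12} shows. We have not classified the total spaces for fibers of genus one or for closed fibers.
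\end{remark}

\begin{remark}
Allowing other bounded bases and bounded fibers gives no new manifolds with a property like (b). Precisely, suppose that $U$ carries universal fibrations over bounded surfaces $S$, with bounded fibers $F=F_{g,b}$ of infinitely many types. Then $U$ satisfies (c).

Indeed, $\chi(U)\geq\chi(S)\chi(F)$, so only finitely many fibers occur with $\chi(S)<0$. If $S$ is an annulus, then \cite[Proposition 3]{Z12} gives $b\leq2$. For $g\geq1$ it also implies that every non-separating curve of $F$ is null-homotopic in $U$, whence $\pi_1(U)\cong\pi_1(S)$. Now $\partial U$ fibers over the circle with fiber the double of $F$. The fundamental group of this double is the kernel of $\pi_1(\partial U)\to\pi_1(U)$, so again only finitely many fibers occur. Hence infinitely many fibers occur over the disk, where $b=1$, and Theorem~\ref{main} applies.
\end{remark}

\begin{remark}
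In Theorem~\ref{stab}, arcs that do not depend on $f$ cannot give a bound of the form $h+C$: for $h\geq3$, at least $h$ stabilizations are needed.

To see this, fix fewer than $h$ stabilizing curves. The classes of $H_1(F_{h,1};\Z/2)$ orthogonal to all of them form a subspace of dimension greater than $h$, which therefore contains a symplectic plane $P$. Write $F_{h,1}$ as a boundary connected sum of $F_{1,1}$ and $F_{h-1,1}$, with the first summand carrying $P$. Let $f$ have as vanishing cycles those of a universal fibration on each summand. Then $G(f)$ is trivial. But every vanishing cycle of the stabilized fibration lies in $P$ or is orthogonal to it, so the monodromy group preserves $P$ and the fibration is not universal.
\end{remark}

We do not know whether the constant $8$ in Theorem~\ref{main} can be replaced by $0$, that is, whether a simply connected non-spin $2$-handlebody always carries a universal fibration in the least genus $h$ for which it fibers over $B^2$ with fiber $F_{h,1}$.

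\end{document}
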